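\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath,framed,color}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.86}
\definecolor{darkblue}{rgb}{0.1,0.1,0.45}
\usepackage[colorlinks=true,linkcolor=darkblue,citecolor=darkblue,urlcolor=darkblue]{hyperref}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\def\res{\mathop{\mathrm{res}}\limits_}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\QED{\hfill$\blacksquare$\par\vskip 3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
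\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\begin{Large}
\textbf{A short proof of the matrix model formula for stationary Gromov-Witten invariants of the Riemann sphere}
\end{Large}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bertola and Ruzza, and independently Alexandrov, found a Kontsevich-type determinant for the stationary Gromov-Witten invariants of $\P^1$. We deduce it directly from the Okounkov-Pandharipande sum over partitions. One application of the residue theorem shows that adding a box to a partition acts as a sum of unit shifts of the Miwa points, and iterating this rule produces the determinant. The deduction needs no Riemann-Hilbert problem, integrable hierarchy or free fermions.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

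In his proof of Witten's conjecture \cite{Wi}, Kontsevich \cite{Ko} encoded the intersection numbers on the moduli spaces of curves in a matrix integral. That integral is an $N\times N$ determinant of derivatives of the Airy function, divided by a Vandermonde determinant. This note concerns the corresponding statement for maps to $\P^1$.

Let $\omega\in H^2(\P^1)$ be the class of a point, and let $\psi_i$ be the first Chern class of the $i$th cotangent line on the space $\Mgn(\P^1;d)$ of stable maps of degree $d$. The connected stationary Gromov-Witten (GW) invariants are
\be
\label{invariants}
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d:=\int_{[\Mgn(\P^1;d)]^{\rm vir}}\prod_{i=1}^n\psi_i^{k_i}\,\ev_i^*\omega,\qquad 2g-2=k_1+\cdots+k_n-2d,
\ee
with value $0$ when the last relation does not define an integer $g\geq0$. Their generating function is\footnote{The conventions are those of the expansion displayed in \cite{BR}: there is no constant term, and the invariants are the descendant ones computed in \cite{DYZ}.}
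\begin{align}
\nonumber
F_{\P^1}&:=\sum_{n\geq1}\ \sum_{d,k_1,\dots,k_n\geq0}\frac{t_{k_1}\cdots t_{k_n}}{n!}\,\epsilon^{2g-2}\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d
\\
\label{F}
&=\left(\frac1{\epsilon^2}-\frac1{24}\right)t_0+\frac{t_0^2}{2\epsilon^2}+\frac{t_0^3}{6\epsilon^2}+\left(\frac1{4\epsilon^2}+\frac1{24}+\frac{7\epsilon^2}{5760}\right)t_2+\cdots.
\end{align}

The role of the Airy function is taken by a Hankel function, regarded as a function of its order. For $\epsilon>0$ put
\be
\label{f}
f(z;\epsilon):=\frac1{\sqrt{2\pi\epsilon}}\int_{C_1}\e^{\frac1\epsilon\left(x-\frac1x\right)}x^{-z-\frac32}\,\d x.
\ee
Powers are principal, and $C_1$ avoids the negative axis, leaves $0$ in the sector $|\arg x|<\frac\pi2$ and tends to $\infty$ in the sector $\frac\pi2<\arg x<\pi$. With $\Delta(z_1,\dots,z_N):=\prod_{a<b}(z_b-z_a)$, the partition function of the model is
\be
\label{Z}
\Z_N(z_1,\dots,z_N):=\frac{\det\left(\epsilon^{1-k}\left(\frac{\epsilon z_j}\e\right)^{-z_j}f(z_j+k-1;\epsilon)\right)_{j,k=1}^N}{\Delta(z_1,\dots,z_N)}.
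\ee
See \cite{BR,Al} for its relation to matrix integrals. The scaled Miwa variables are
\be
\label{miwa}
t_k=\frac{k!}{\epsilon^k}\sum_{j=1}^Nz_j^{-k-1},\qquad \deg t_k:=k+1.
\ee
We give a new proof of the following result, which is Thm.~1.1 of Bertola and Ruzza \cite{BR}.

\begin{shaded}
\begin{theorem}
\label{mainthm}
Let $\epsilon>0$, $0<\delta<\frac\pi2$ and $N\geq1$. The asymptotic expansion of $\log\Z_N$ as $z_1,\dots,z_N\to\infty$ with $|\arg z_j|\leq\frac\pi2-\delta$ is the series $F_{\P^1}$ evaluated at \eqref{miwa}. Written in the variables $t_k$, its part of degree $D$ is that of $F_{\P^1}$ for all $N\geq D$. Thus the expansion stabilizes to $F_{\P^1}$ as $N\to\infty$.
\end{theorem}
\end{shaded}

For example, with $q=\epsilon^{-2}$, Lemma \ref{lemmaasy} below gives
\[
\log\Z_1(z)\sim\left(q-\frac1{24}\right)\frac1z+\frac q{2z^2}+\left(\frac{q^2}2+\frac q4+\frac7{2880}\right)\frac1{z^3}+\cdots,
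\]
which is \eqref{F} at $t_0=z^{-1}$, $t_2=2qz^{-3}$.

\subsection{Connections with earlier work}

\paragraph*{Earlier proofs.}
Bertola and Ruzza \cite{BR} start from the $n$-point formul\ae\ of Dubrovin, Yang and Zagier \cite{DYZ}, which were derived from the Toda theorem of Okounkov and Pandharipande (and, by topological recursion, in \cite{Ma}). They compute the Stokes data of a difference equation, realize $\Z_N$ as the tau function of a Riemann-Hilbert problem through Schlesinger transformations, and compare derivatives of a limiting tau function with those formul\ae.

Alexandrov \cite{Al} obtained the model independently, along with extended and relative versions. He starts from the fermionic formula of Okounkov and Pandharipande \cite{OP2}, constructs a dressing operator which brings it to the standard form of a KP tau function, and determines the associated point of the Sato Grassmannian. The identification of the degree zero term with Stirling's series, which we also use, is in his Sec.~3.3.

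Our only geometric input is Thm.~\ref{thmOP} below. It is the stationary specialization of Alexandrov's starting point, written as a sum over partitions. The whole passage from that sum to the determinant is carried out here, by Lemma \ref{lemmabox} and its iteration. No result of \cite{BR,Al,DYZ} is used.

\paragraph*{Sums over partitions.}
The closest precedent for the method is the proof of the quantum curve of $\P^1$ by Dunin-Barkowski, Mulase, Norbury, Popolitov and Shadrin \cite{DMNPS}. They treat a one-variable sum of the type \eqref{sum} by a recursion in the degree. For $N=1$, Lemma \ref{lemmabox} is a form of Kerov's partial fraction formula for the transition probabilities of the Plancherel measure \cite{Ke}, and Han \cite{Han} proved a companion identity for removing a box. For general $N$, the residue computation is of the kind familiar from kernel identities for Ruijsenaars operators, see e.g.\ \cite{KN}.

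Determinantal formul\ae\ for related averages were obtained by Borodin, Olshanski and Strahov \cite{BOS}, whose notation $H$ we adopt, and by Lazag \cite{La} through a limit of the Charlier ensemble. The contribution of this note is the observation that the box-adding rule closes for any number of variables and gives \eqref{Z} at once.

\subsection{Outline of the proof of Thm. \ref{mainthm}}

\paragraph*{The Okounkov-Pandharipande formula.}
For partitions $\lambda,\nu$, write $\lambda\nearrow\nu$ if $\nu$ is obtained from $\lambda$ by adding one box. The dimension $\dim\lambda$ of the irreducible representation of the symmetric group indexed by $\lambda$ is the number of chains $\emptyset\nearrow\cdots\nearrow\lambda$. If $\lambda$ has at most $n$ rows, the classical formula of Frobenius \cite[Eq.~(4.11)]{FH} reads
\be
\label{frobenius}
w_\lambda:=\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{1\leq a<b\leq n}(\ell_a-\ell_b)}{\ell_1!\cdots\ell_n!},\qquad \ell_i:=\lambda_i+n-i.
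\ee
For $k\geq1$ set
\be
\label{p}
p_k(\lambda):=c_k+\sum_{i\geq1}\left[\left(\lambda_i-i+\tfrac12\right)^k-\left(-i+\tfrac12\right)^k\right],\qquad c_k:=(1-2^{-k})\zeta(-k)=\frac{B_{k+1}(\frac12)}{k+1},
\ee
where $B_k(x)$ are the Bernoulli polynomials.

\begin{theorem}[GW/Hurwitz correspondence for $\P^1$; {\cite[Sec.~0.5]{OP1}, \cite{OP2}}]
\label{thmOP}
For all $d,n\geq0$ and $k_1,\dots,k_n\geq0$, the stationary invariants of $\P^1$ with possibly disconnected domain are
\[
\langle\tau_{k_1}\cdots\tau_{k_n}\rangle^\bullet_d=\sum_{|\lambda|=d}w_\lambda^2\prod_{i=1}^n\frac{p_{k_i+1}(\lambda)}{(k_i+1)!}.
\]
\end{theorem}

\paragraph*{From partitions to a determinant.}
In Miwa variables this formula becomes a sum over $\lambda$ of products of the rational functions
\be
\label{H}
H_\lambda(z):=\prod_{i\geq1}\frac{z+i-\frac12}{z-\lambda_i+i-\frac12}.
\ee
We evaluate the sum in terms of the formal series
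\be
\label{phi}
\phi_k(z):=\sum_{m\geq0}\frac{q^m}{m!}\,\frac{\G(z+k-\frac12-m)}{\G(z+\frac12)},\qquad k\geq1.
\ee
The $m$th quotient of Gamma functions is rational in $z$ and behaves like $z^{k-1-m}$ at infinity. Hence $\phi_k$ may also be read as a Laurent series in $z^{-1}$ whose coefficients are polynomials in $q$.

\begin{shaded}
\begin{proposition}
\label{propmain}
For every $N\geq1$, as power series in $q$ with coefficients rational in $z_1,\dots,z_N$,
\be
\label{sum}
\e^{-q}\sum_\lambda q^{|\lambda|}w_\lambda^2\prod_{j=1}^NH_\lambda(z_j)=\frac{\det\left(\phi_k(z_j)\right)_{j,k=1}^N}{\Delta(z_1,\dots,z_N)}.
\ee
\end{proposition}
\end{shaded}

\paragraph*{The entries of the determinant.}
Stirling's series \cite[Eq.~5.11.8]{DLMF}, together with $c_k=0$ for even $k$, gives
\be
\label{stirling}
\frac{\G(z+\frac12)}{\sqrt{2\pi}}\left(\frac z\e\right)^{-z}\sim\gamma(z):=\exp\sum_{k\geq1}\frac{c_k}{kz^k},\qquad z\to\infty,\quad|\arg z|\leq\frac\pi2.
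\ee
Expanding one exponential in the integral \eqref{f} then yields the entries of \eqref{Z}.

\begin{lemma}
\label{lemmaasy}
Let $k\geq1$ and $q=\epsilon^{-2}$. As $z\to\infty$, uniformly in $|\arg z|\leq\frac\pi2-\delta$,
\be
\label{entries}
\epsilon^{1-k}\left(\frac{\epsilon z}\e\right)^{-z}f(z+k-1;\epsilon)\sim\gamma(z)\phi_k(z).
\ee
\end{lemma}

Consequently the expansion of $\Z_N$ is obtained by inserting the series \eqref{entries} in \eqref{Z}; Rem.~\ref{remdiag} checks that it is uniform near the diagonals $z_a=z_b$. We prove Prop.~\ref{propmain} in Sec.~\ref{secbox}, Thm.~\ref{mainthm} in Sec.~\ref{secgw}, and Lemma \ref{lemmaasy} in App.~\ref{appasy}.

\section{Adding a box: proof of Prop. \ref{propmain}}\label{secbox}

Let $S_j$ be the operator which replaces $z_j$ by $z_j-1$, and put
\be
\label{A}
A_\lambda:=w_\lambda\,\Delta(z_1,\dots,z_N)\prod_{j=1}^N\G\left(z_j+\tfrac12\right)H_\lambda(z_j).
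\ee

\begin{lemma}
\label{lemmabox}
For every partition $\lambda$,
\be
\label{box}
\sum_{\nu:\,\lambda\nearrow\nu}A_\nu=(1+S_1+\cdots+S_N)A_\lambda.
\ee
\end{lemma}

\noindent{\bf Proof.}
Fix $n>|\lambda|$ and set $\ell_i=\lambda_i+n-i$ and $y_j=z_j+n-\frac12$. In particular $\ell_n=0$. By \eqref{frobenius} and \eqref{H} we have $A_\lambda=A(\ell;y)$, where
\[
A(\ell;y):=\frac{\prod_{a<b}(\ell_a-\ell_b)}{\prod_i\ell_i!}\cdot\frac{\Delta(y_1,\dots,y_N)\prod_j\G(y_j+1)}{\prod_{i,j}(y_j-\ell_i)}.
\]
Write $e_i$ for the standard basis vectors. Adding a box to row $i$ replaces $\ell$ by $\ell+e_i$. If the result is not a partition, then $\ell_i+1=\ell_{i-1}$ and $A(\ell+e_i;y)=0$. So \eqref{box} is equivalent to
\be
\label{box2}
\sum_{i=1}^n\frac{A(\ell+e_i;y)}{A(\ell;y)}-\sum_{j=1}^N\frac{A(\ell;y-e_j)}{A(\ell;y)}=1,
\ee
and it suffices to prove this for generic $y$. Consider
\[
R(s):=\frac1{s+1}\prod_{i=1}^n\frac{s+1-\ell_i}{s-\ell_i}\prod_{j=1}^N\frac{s-y_j}{s+1-y_j}.
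\]
Since $\ell_n=0$, there is no pole at $s=-1$. The other possible poles are simple, and
\begin{align*}
\res{s=\ell_i}R(s)&=\frac1{\ell_i+1}\prod_{a\neq i}\frac{\ell_i+1-\ell_a}{\ell_i-\ell_a}\prod_j\frac{y_j-\ell_i}{y_j-\ell_i-1}=\frac{A(\ell+e_i;y)}{A(\ell;y)},
\\
\res{s=y_j-1}R(s)&=-\frac1{y_j}\prod_i\frac{y_j-\ell_i}{y_j-1-\ell_i}\prod_{b\neq j}\frac{y_j-1-y_b}{y_j-y_b}=-\frac{A(\ell;y-e_j)}{A(\ell;y)}.
\end{align*}
These residues add up to $1$ because $sR(s)\to1$ as $s\to\infty$. This is \eqref{box2}.
\QED

\medskip
Apply \eqref{box} $d$ times, starting from the empty partition. Each $\lambda$ with $d$ boxes is reached in $\dim\lambda$ ways, so
\[
\sum_{|\lambda|=d}\dim\lambda\cdot A_\lambda=(1+S_1+\cdots+S_N)^dA_\emptyset.
\]
Multiply by $q^d/d!$ and sum over $d$. The $S_j$ commute, hence
\be
\label{exponential}
\sum_\lambda q^{|\lambda|}w_\lambda A_\lambda=\e^q\,\e^{qS_1}\cdots\e^{qS_N}A_\emptyset.
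\ee
The quotient $\G(z+k-\frac12)/\G(z+\frac12)$ is a monic polynomial of degree $k-1$, so Vandermonde's formula gives
\[
A_\emptyset=\det\left(\G\left(z_j+k-\tfrac12\right)\right)_{j,k=1}^N.
\]
The operator $\e^{qS_j}$ acts on the $j$th row alone, and by \eqref{phi} it turns the entries of that row into $\G(z_j+\frac12)\phi_k(z_j)$. Dividing \eqref{exponential} by $\e^q\Delta(z_1,\dots,z_N)\prod_j\G(z_j+\frac12)$ gives \eqref{sum}.
\QED

\section{Miwa variables and GW invariants: proof of Thm. \ref{mainthm}}\label{secgw}

Put $q=\epsilon^{-2}$ and $T_{k+1}=\epsilon^kt_k/(k+1)!$. The relation in \eqref{invariants} says that $\epsilon^{2g-2}=q^d\epsilon^{k_1+\cdots+k_n}$, so
\[
F_{\P^1}=\sum_{n\geq1}\ \sum_{d,k_1,\dots,k_n\geq0}\frac{q^d}{n!}\,\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_d\prod_{i=1}^n(k_i+1)!\,T_{k_i+1}.
\]
As $g\geq0$, the coefficient of each monomial in $T_1,T_2,\dots$ is a polynomial in $q$. We treat $q$ as an indeterminate for the moment.

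The only nonzero connected invariant without insertions is $\langle\,\rangle_1=1$. The disconnected invariants are therefore generated by $\exp(q+F_{\P^1})$, and Thm.~\ref{thmOP} becomes
\be
\label{OPgen}
\exp F_{\P^1}=\e^{-q}\sum_\lambda q^{|\lambda|}w_\lambda^2\,\exp\sum_{k\geq1}T_k\,p_k(\lambda).
\ee

The substitution \eqref{miwa} is $T_k=\frac1k\sum_jz_j^{-k}$, for which $\exp\sum_kT_kx^k=\prod_j\frac{z_j}{z_j-x}$. By \eqref{p}, \eqref{H} and the definition of $\gamma$ it follows that
\[
\exp\sum_{k\geq1}T_k\,p_k(\lambda)=\prod_{j=1}^N\gamma(z_j)H_\lambda(z_j),
\]
with $H_\lambda$ expanded at infinity. Insert this in \eqref{OPgen} and use Prop.~\ref{propmain} to get
\be
\label{final}
\Delta(z_1,\dots,z_N)\,\exp F_{\P^1}=\det\left(\gamma(z_j)\phi_k(z_j)\right)_{j,k=1}^N.
\ee
On both sides the coefficient of each monomial in $z_1^{\pm1},\dots,z_N^{\pm1}$ is a polynomial in $q$, so we may set $q=\epsilon^{-2}$ again. By Lemma \ref{lemmaasy}, \eqref{final} then says that the expansion of $\Z_N$ is $\exp F_{\P^1}$ evaluated at \eqref{miwa}. Taking logarithms proves the first assertion.

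Finally, the first $N$ power sums of $z_1^{-1},\dots,z_N^{-1}$ are algebraically independent. For $D\leq N$, the part of degree $D$ of the expansion of $\log\Z_N$ thus has exactly one expression as a polynomial in $t_0,\dots,t_{D-1}$. By the first assertion, this polynomial is the part of degree $D$ of $F_{\P^1}$.
\QED

\appendix

\section{Asymptotics for $f$: proof of Lemma \ref{lemmaasy}}\label{appasy}

The change of variable $x=1/(\epsilon s)$ in \eqref{f} turns the left side of \eqref{entries} into
\be
\label{euler}
\frac1{\sqrt{2\pi}}\left(\frac z\e\right)^{-z}\int_C\e^{q/s}\,\e^{-s}s^{z+k-\frac32}\,\d s,
\ee
where $C$ leaves $0$ in the sector $-\pi<\arg s<-\frac\pi2$ and tends to $\infty$ in the sector $|\arg s|<\frac\pi2$. Let $\theta=\arg z$. By Cauchy's theorem we may take $C$ to consist of the segment from $0$ to $\e^{-3\pi\ii/4}$, the counterclockwise arc of the unit circle from there to $\e^{\ii\theta}$, and the ray $\e^{\ii\theta}[1,\infty)$.

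On this contour $\Re(q/s)\leq q$. Hence, for fixed $M\geq1$, Taylor's formula gives
\[
\left|\e^{q/s}-\sum_{m<M}\frac{q^m}{m!\,s^m}\right|\leq\frac{q^M\e^q}{M!}\,|s|^{-M},\qquad s\in C.
\]
Assume $a:=\Re z\geq M+1$. For each term of the sum we can move $C$ to the positive axis, and Euler's integral shows that the $m$th term contributes $\frac{q^m}{m!}\G(z+k-\frac12-m)$ to the integral in \eqref{euler}. By \eqref{stirling}, these contributions produce the first $M$ terms of the sum defining $\gamma(z)\phi_k(z)$. It remains to show that, with $b:=k-\frac12-M$,
\be
\label{remainder}
\int_C\left|\e^{-s}s^{z+b-1}\right||\d s|=\O\left(|z|^{k-1-M}\left|\left(\frac z\e\right)^z\right|\right).
\ee

Note that $|(z/\e)^z|=|z|^a\e^{-a-\theta\,\Im z}$, $a=|z|\cos\theta$ and $\cos\theta\geq\sin\delta$. The segment and the arc contribute $\O(\e^{\pi|z|})$ to \eqref{remainder}. This is negligible, since $|z|^a\geq\e^{|z|\log|z|\sin\delta}$. The ray contributes at most
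\[
\e^{-\theta\,\Im z}\int_0^\infty\e^{-r\cos\theta}r^{a+b-1}\,\d r=\e^{-\theta\,\Im z}\,\frac{\G(a+b)}{(\cos\theta)^{a+b}}=\O\left(\e^{-a-\theta\,\Im z}\,|z|^{a+b-\frac12}\right),
\]
where we used $\G(a+b)=\O(a^{a+b-\frac12}\e^{-a})$. As $b-\frac12=k-1-M$, this proves \eqref{remainder}.
\QED

\begin{remark}
\label{remdiag}
{\rm
Division by $\Delta$ in \eqref{Z} causes no loss of uniformity. Let $h_k(u)$ be $u^{N-1}$ times the left side of \eqref{entries} at $z=1/u$. For $k\leq N$ it has an asymptotic power series at $u=0$. By Cauchy's estimates, so do its derivatives, since $\delta$ is arbitrary. With $u_j=1/z_j$, row operations give
\[
\Z_N=(-1)^{\frac{N(N-1)}2}\det\left(h_k[u_1,\dots,u_j]\right)_{j,k=1}^N.
\]
The divided difference $h_k[u_1,\dots,u_j]$ is an average of $h_k^{(j-1)}/(j-1)!$ over the convex hull of $u_1,\dots,u_j$, and the sector is convex. So the expansion of $\Z_N$ up to degree $D$ holds with error $\O(\max_j|z_j|^{-D-1})$, whether or not the $z_j$ are close to each other.
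}
\end{remark}

\end{document}
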